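\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dv}{div}

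\begin{document}

\title[Theta hyperplanes and hyperelliptic reduction]{Curves with hyperelliptic reduction are determined by their theta hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every curve of genus $g\geq3$ with good hyperelliptic reduction, in residue characteristic other than $2$, is determined among all smooth curves by the unordered set of its theta hyperplanes. Consequently the theorem of Caporaso and Sernesi holds in every characteristic other than $2$, and for the general member of any irreducible family that contains a hyperelliptic curve. We also show that the theta hyperplanes of an arbitrary curve detect whether it has potentially good reduction.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A theta characteristic with $h^0=1$ on a curve $C$ of genus $g$ gives a hyperplane of $\PP^{g-1}$ which is everywhere tangent to the canonical image of $C$. The problem of recovering $C$ from these \emph{theta hyperplanes} comes in two forms. In the first, the hyperplanes are given together with their level $2$ structure, and one looks for a formula. This goes back to Aronhold and Coble in genus $3$ (see also \cite{Leh3}). Formulas for a generic curve were found in genus $4$ \cite{Leh4,CKRS}, in genus $5$ \cite{Leh5}, and by \c{C}elik and Lehavi in genera $6$ and $7$ \cite{CL}.

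In the second form, only the unordered set of hyperplanes is given. Caporaso and Sernesi proved that this set determines a general complex curve \cite{CS1,CS2}, by degenerating to a general union of two rational normal curves. Grushevsky and Salvati Manni \cite{GSM} proved an analogue for general abelian varieties, with the labelled gradients of the odd theta functions in place of the hyperplanes.

These results in arbitrary genus are over the complex numbers, and they concern an unspecified open subset of the moduli space. Thus they do not apply to a given curve, or to a special family such as the trigonal curves. Yet, as emphasized in \cite{CL}, the problem is algebraic and makes sense in any characteristic but $2$. In this article we solve its second form, in all genera and all characteristics other than $2$, for every curve with a place of good hyperelliptic reduction away from $2$. Neither the curve nor its reduction is assumed to be general, and the competing curve is arbitrary. We do not settle the problem for all smooth curves; see Question~\ref{q:all}.

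Section~\ref{sec:main} contains the main result, Theorem~\ref{thm:main}, its consequences for general curves, and the plan of the proof. In Section~\ref{sec:good} we prove a criterion for good reduction in terms of theta hyperplanes, which is valid for every curve. In Section~\ref{sec:fiber} we show how the hyperplanes identify a hyperelliptic special fiber, and in Section~\ref{sec:lift} we show that they separate its deformations. These parts are assembled in Section~\ref{sec:end}. Appendix~\ref{sec:roots} collects the classical facts about square roots of line bundles that we use.

\section{Notation, main results, and plan of the proof}\label{sec:main}

All fields, including residue fields, have characteristic different from $2$, except in Remark~\ref{rem:two}. Let $C$ be a smooth connected projective curve of genus $g\geq1$ over an algebraically closed field. A \emph{theta characteristic} is a line bundle $\theta$ with $\theta^2\cong K_C$. If $h^0(\theta)=1$ and $s$ is a nonzero section, then $s^2$ defines a point of $|K_C|$, that is, a hyperplane of the canonical space. We denote by
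\[
\Theta(C)\subset|K_C|
\]
the finite set of these \emph{theta hyperplanes}. It carries no labels. We call a nonzero differential \emph{even} if its divisor is divisible by $2$. The following name is borrowed from \cite{CS1}.

\begin{definition}
The curve $C$ has the \emph{theta property} if, for every smooth curve $C'$ of genus $g$, every projective isomorphism $|K_C|\to|K_{C'}|$ which maps $\Theta(C)$ onto $\Theta(C')$ is induced by an isomorphism of the curves.
\end{definition}

In particular, a canonical curve $C\subset\PP^{g-1}$ with the theta property is the only canonical curve in $\PP^{g-1}$ with its set of theta hyperplanes.

\begin{theorem}\label{thm:main}
Let $R$ be a discrete valuation ring of residue characteristic different from $2$. Let $\cC\to\Spec R$ be a smooth projective family of curves of genus $g\geq3$ whose geometric special fiber is hyperelliptic. Then the geometric generic fiber of $\cC$ has the theta property.
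\end{theorem}

The ring $R$ may have equal or mixed characteristic. For the second result, and from Section~\ref{sec:good} on, $R$ is complete, with maximal ideal $\fm$, fraction field $K$, and algebraically closed residue field $k$. We replace $K$ by finite extensions whenever convenient. In particular, curves over $K$ have stable models \cite{DM}, and their theta hyperplanes are defined over $K$.

A \emph{lattice} $\Lambda\subset H^0(K_C)$ is the $R$-span of a basis, and we put $\ol\Lambda=\Lambda/\fm\Lambda$. A point of $|K_C|$ has a representative in $\Lambda\ssm\fm\Lambda$, whose image in $\PP\ol\Lambda$ is its \emph{reduction} with respect to $\Lambda$. The \emph{Hodge lattice} is $H^0(\omega_{\cC/R})$, where $\cC$ is the stable model.

\begin{theorem}\label{thm:good}
A smooth curve $C$ of genus $g\geq2$ over $K$ has potentially good reduction if and only if, over some finite extension of $K$, there is a lattice with respect to which the elements of $\Theta(C)$ have pairwise distinct reductions.
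\end{theorem}

In genus $2$ this is the familiar criterion that the six branch points stay distinct; see \cite{DDMM} for hyperelliptic curves in general. Theorem~\ref{thm:good} implies that any two curves with the same theta hyperplanes have potentially good reduction at the same places, away from $2$.

\subsection*{The steps in the proof of Theorem~\ref{thm:main}}
Let $C$ be the generic fiber and $X$ the special fiber, and let $C'$ have the same theta hyperplanes as $C$.
\begin{enumerate}
\item By Theorem~\ref{thm:good}, the stable reduction $X'$ of $C'$ is smooth.
\item The theta hyperplanes of $X$ lie on many pencils, $g+4$ on each. By the Riemann--Hurwitz formula, a pencil of differentials with so many even members comes from a double cover of the line. We deduce that $X'\cong X$, and that the two curves have the same Hodge lattice.
\item The $\binom{2g+2}{g-1}$ theta hyperplanes of $X$ persist under deformation. We show that their coefficients generate the ring of functions on the deformation space which are invariant under the hyperelliptic involution. Hence they determine the deformation up to that involution.
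\end{enumerate}
The division into three steps (the stable limit, its projective position, and an infinitesimal statement) is that of \cite{CS2}. So is the idea of reading the stable limit from collisions of theta hyperplanes. The special fiber used here is different, and so are the arguments for the three steps.

\begin{corollary}\label{cor:general}
Let $g\geq3$, and let $M_g$ be the moduli space of smooth curves over an algebraically closed field of characteristic different from $2$.
\begin{enumerate}
\item All curves in some Zariski open neighborhood of the hyperelliptic locus have the theta property.
\item If an irreducible closed subvariety $Z\subset M_g$ contains a hyperelliptic curve, then the general member of $Z$ has the theta property.
\item The general curve of genus $g$ has the theta property.
\end{enumerate}
\end{corollary}

\begin{proof}
Call the field $k$, and let $\cE\subset M_g$ be the set of curves without the theta property. Consider triples consisting of two tricanonically embedded curves and a projective isomorphism of their canonical systems. Both matching the theta hyperplanes and being induced by an isomorphism are constructible conditions on such triples. By Chevalley's theorem $\cE$ is constructible, and its formation commutes with extensions of algebraically closed fields.

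If a hyperelliptic curve were in the closure of $\cE$, it would be the special fiber of a smooth family over $k[[t]]$ with geometric generic fiber in $\cE$. This contradicts Theorem~\ref{thm:main}, and proves (1). Part (2) follows from (1), and (3) follows because $M_g$ is irreducible \cite{DM}.
\end{proof}

Over the complex numbers, part (2) applies to the general $d$-gonal curve for every $d$, since the locus of curves with a $g^1_d$ is irreducible and contains the hyperelliptic locus. It also applies to the general hyperplane section of a general primitively polarized K3 surface, because hyperelliptic curves occur in that irreducible family \cite{SD}.

\begin{remark}\label{rem:two}
Part (3) is false in characteristic $2$. There the general curve is ordinary and has $2^g-1$ theta hyperplanes \cite{PT}. They are given by the nonzero regular logarithmic differentials, which are even, and so they are the $\FF_2$-points of $|K_C|$ in suitable coordinates. Thus all general curves have projectively equivalent sets of theta hyperplanes.
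\end{remark}

\begin{remark}
The first order behavior of the canonical map at a hyperelliptic curve is described by ribbons \cite{Fong,BE,PR}, and Lemma~\ref{lem:ribbon} is a form of that description. The invariant ring in Step (3) is familiar from the local Torelli theorem of Oort and Steenbrink \cite{OS}. The bitangents of plane quartics with hyperelliptic reduction were used in \cite{LLR} to compute the special fiber.
\end{remark}

Two problems are left open by our method.

\begin{question}\label{q:all}
Does every smooth complex curve have the theta property? The argument of Step (2) depends on pencils which only hyperelliptic curves possess.
\end{question}

\begin{question}
Does Theorem~\ref{thm:main} hold when the special fiber is any stable curve all of whose components are rational?
\end{question}

\section{Detecting good reduction from the theta hyperplanes}\label{sec:good}

In this section we prove Theorem~\ref{thm:good}. The lattice in that theorem need not be the Hodge lattice, and we compare the two as follows.

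\begin{lemma}\label{lem:compare}
For two lattices $\Lambda_1,\Lambda_2$ in the same vector space there is a nonzero linear map $\rho\colon\ol\Lambda_1\to\ol\Lambda_2$ with the following property. If a point reduces to $[\eta]$ with respect to $\Lambda_1$ and $\rho(\eta)\neq0$, then it reduces to $[\rho(\eta)]$ with respect to $\Lambda_2$. If $\rho$ is bijective, then the lattices are proportional.
\end{lemma}

\begin{proof}
Rescale $\Lambda_1$ so that it is contained in $\Lambda_2$ but not in $\fm\Lambda_2$, and let $\rho$ be induced by the inclusion. The last assertion is Nakayama's lemma.
\end{proof}

Recall from \cite{Mum71} that the theta characteristics of a smooth family form a finite \'etale cover of the base, and that the parity of $h^0$ is locally constant on this cover.

\begin{lemma}\label{lem:smooth}
Let $C$ have a smooth model $\cC$ with special fiber $X$. With respect to the Hodge lattice, the elements of $\Theta(C)$ reduce to pairwise non-proportional even differentials. If the hyperplane of $\theta$ reduces to a differential with divisor $2D$, then $\theta$ specializes to $\cO_X(D)$. Every element of $\Theta(X)$ is the reduction of an element of $\Theta(C)$.
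\end{lemma}

\begin{proof}
Extend $\theta$ to a square root of $\omega_{\cC/R}$, and let $s$ generate its module of sections. The restriction $\bar s$ to $X$ is nonzero, so $s^2$ reduces to $\bar s^2$. This differential determines the specialization of $\theta$, which in turn determines $\theta$. Finally, a theta characteristic of $X$ with $h^0=1$ lifts to one of $C$ for which $h^0$ is odd and at most $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:good}]
Lemma~\ref{lem:smooth} gives one implication. For the other, suppose that the reductions with respect to $\Lambda$ are distinct, and that the stable reduction $Y$ is singular. Let $G$ be the dual graph of $Y$, let $b$ be its first Betti number, and let $Y_v$ be the normalizations of the components. Taking residues at the nodes gives an exact sequence
\[
0\to\bigoplus_vH^0(K_{Y_v})\to H^0(\omega_Y)\to H_1(G,k)\to0 .
\]
Lemma~\ref{lem:compare}, applied to the Hodge lattice and $\Lambda$, gives a nonzero map $\rho\colon H^0(\omega_Y)\to\ol\Lambda$. By our assumption on $\Lambda$, it satisfies:
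\begin{itemize}
\item[$(*)$] if two distinct elements of $\Theta(C)$ reduce to $\eta_1,\eta_2\in H^0(\omega_Y)$ and $\rho(\eta_1)=\rho(\eta_2)$, then $\rho(\eta_1)=0$.
\end{itemize}
We will show that $\rho=0$, which is a contradiction.

\emph{The map $\rho$ vanishes on each $H^0(K_{Y_v})$.} We may assume that $Y_v$ has positive genus. Let $[\eta]\in\Theta(Y_v)$. Take the corresponding theta characteristic on $Y_v$, and an ineffective theta characteristic on each of the other components. By Lemma~\ref{lem:limit}, with the empty circuit, each such choice gives $2^b$ elements of $\Theta(C)$ which reduce to $\eta$.

If $b=0$, then $G$ is a tree with at least two leaves, and by stability they have positive genus. So some component other than $Y_v$ has positive genus, and by Lemma~\ref{lem:classical}(1) there are at least two choices. Thus, whatever $b$ is, at least two elements of $\Theta(C)$ reduce to $\eta$, and $\rho(\eta)=0$ by $(*)$. By Lemma~\ref{lem:classical}(2) these differentials span $H^0(K_{Y_v})$.

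\emph{The induced map on $H_1(G,k)$ vanishes.} This space is spanned by oriented circuits, that is, closed paths without repeated vertices or edges. Fix one, say $c$. For a vertex $v$ of $c$, let $p_v,q_v\in Y_v$ be the branches at which $c$ enters and leaves. Choose an ineffective square root $N_v$ of $K_{Y_v}(q_v-p_v)$. Then $N_v(p_v)$ has a unique section $s_v$ up to scale, and $s_v$ does not vanish at $p_v$. We scale it so that $s_v^2\in H^0(K_{Y_v}(p_v+q_v))$ has residue $1$ at $p_v$, and hence $-1$ at $q_v$.

The differentials $s_v^2$, extended by zero on the other components, form an element $\eta\in H^0(\omega_Y)$ whose class in $H_1(G,k)$ is $c$. On the cycle of curves corresponding to $c$, the section $\eta$ of the dualizing sheaf has divisor $2D$, with $D$ supported away from the nodes. A section of $\cO(D)$ is a constant on each component of the cycle, so $h^0(\cO(D))=1$. Take $\cO(D)$ on the cycle, and ineffective theta characteristics on the remaining components. By Lemma~\ref{lem:limit}, each such choice gives $2^{b-1}$ elements of $\Theta(C)$ whose reductions have class $c$.

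If $b=1$, then some component has positive genus because $g\geq2$, and there are at least two choices by Lemma~\ref{lem:classical}(1). So in all cases at least two elements of $\Theta(C)$ have reductions of class $c$. By $(*)$, the map $\rho$ vanishes on $c$.
\end{proof}

\section{Recognizing a hyperelliptic special fiber}\label{sec:fiber}

In this section and the next, $X$ is a hyperelliptic curve of genus $g\geq3$ over $k$, and $B\subset\PP^1$ is the set of its $2g+2$ branch points. We put $n=g-1$, and identify $H^0(K_X)$ with the space of binary forms of degree $n$. For $a\in B$ let $\lambda_a$ be a linear form vanishing at $a$, and let $w_a\in X$ be the point above $a$. For $S\subset B$ we write
\[
f_S=\prod_{a\in S}\lambda_a .
\]
If $|S|=n$, then $\theta_S=\cO_X(\sum_{a\in S}w_a)$ is a theta characteristic with $h^0=1$, and its theta hyperplane is $[f_S]$. We abbreviate $T\cup\{a\}$ to $Ta$.

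\begin{lemma}\label{lem:grid}
Let $B_0\subset B$ have at least $m+2$ elements. Let $Q$ be a linear or quadratic form on the space of binary forms of degree $m$. If $Q(f_T)=0$ for all $T\subset B_0$ with $|T|=m$, then $Q=0$.
\end{lemma}

\begin{proof}
Consider $Q(\mu_1\cdots\mu_m)$ as a function of $m$ linear forms. Suppose that it vanishes whenever $\mu_1,\dots,\mu_{j-1}$ are arbitrary and $\mu_j,\dots,\mu_m$ are distinct forms $\lambda_a$ with $a\in B_0$. This holds for $j=1$. As a form of degree at most $2$ in $\mu_j$, the function then has at least three projective zeros. So the same statement holds for $j+1$. We conclude by induction, as every binary form is a product of linear forms.
\end{proof}

\begin{proposition}\label{prp:fiber}
Let $X'$ be a smooth curve of genus $g$ over $k$, and let $\rho\colon H^0(K_X)\to H^0(K_{X'})$ be a nonzero linear map. Suppose that the nonzero differentials among the $\rho(f_S)$, $|S|=n$, are even and pairwise non-proportional. Then $\rho$ is a scalar multiple of the map induced by an isomorphism $X\cong X'$.
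\end{proposition}

\begin{proof}
The letters $S,T,U$ denote subsets of $B$ of sizes $n,n-1,n-2$ respectively. Let $P_T$ be the two dimensional space of forms of degree $n$ divisible by $f_T$. It contains the $g+4$ forms $f_{Ta}$ with $a\notin T$. We will repeatedly use that any two subsets of the same size of a finite set are joined by a chain of exchanges of one element.

\emph{The map $\rho$ is injective on each $P_T$.} It cannot have rank one on $P_T$, since then $g+3$ of the forms $f_{Ta}$ would have proportional nonzero images. Hence if $\rho(f_S)\neq0$, the same holds after exchanging one element of $S$. The $f_S$ span $H^0(K_X)$ by Lemma~\ref{lem:grid}, so one of them has nonzero image. Therefore they all do, and the claim follows.

\emph{The curve $X'$ is hyperelliptic.} The pencil $\rho(P_T)$ has a fixed part $F_T$, and its moving part defines a morphism $\psi_T\colon X'\to\PP^1$ with
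\[
\dv\rho(f_{Ta})=F_T+\psi_T^*[a].
\]
These $g+4$ divisors are divisible by $2$, and the fibers $\psi_T^*[a]$ are disjoint. Hence $F_T$ and each of these fibers are divisible by $2$.

Factor $\psi_T$ as a separable map $X'\to\PP^1$ of degree $d$, followed by a power of Frobenius of degree $q_T$. In characteristic $0$ we put $q_T=1$. As $q_T$ is odd, the separable map also has $g+4$ fibers divisible by $2$. In particular $d$ is even. Each such fiber has at most $d/2$ points, so the Riemann--Hurwitz formula gives
\[
2g-2+2d\geq(g+4)\frac d2 .
\]
Thus $d<4$, and so $d=2$.

We may therefore regard differentials on $X'$ as binary forms of degree $n$ on the target of its hyperelliptic map. Let $B'$ be the branch set, and let $D_S$ be the divisor of the binary form $\rho(f_S)$. By the uniqueness of the hyperelliptic map, there are effective divisors $D_T$ and injections $\pi_T\colon B\ssm T\to B'$ such that
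\begin{equation}\label{eq:pencil}
D_{Ta}=D_T+q_T[\pi_T(a)].
\end{equation}
The pencil $\rho(P_T)$ consists of all the divisors $D_T+q_T[z]$ with $z\in\PP^1$. Exactly $2g+2$ of its members are even on $X'$, namely those with $z\in B'$.

\emph{The data $q_T$ and $\pi_T(a)$ do not depend on $T$.} Let $a,b,c\notin U$ be distinct, and write $q_a,\pi_a$ for $q_{Ua},\pi_{Ua}$, and similarly for $b,c$. Adding the three differences between $D_{Uac}$, $D_{Ubc}$ and $D_{Uab}$ gives
\[
q_c\bigl([\pi_c(a)]-[\pi_c(b)]\bigr)+q_b\bigl([\pi_b(c)]-[\pi_b(a)]\bigr)+q_a\bigl([\pi_a(b)]-[\pi_a(c)]\bigr)=0 .
\]
View each summand as an oriented edge joining two distinct points. The weights are odd, so every point lies on an even number of the three edges. Hence the edges form a triangle, and the equation forces them to be oriented cyclically with $q_a=q_b=q_c$. It follows that $\pi_c(a)$ equals either $\pi_b(a)$ or $\pi_a(c)$.

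In the second case \eqref{eq:pencil} gives $D_{Ua}=D_{Uc}$, and so $\rho(P_{Ua})=\rho(P_{Uc})$. But $P_{Ua}+P_{Uc}$ is the space of all forms divisible by $f_U$, and it contains $\binom{g+5}2$ of the forms $f_S$. Their images would be more than $2g+2$ distinct even members of one pencil $\rho(P_T)$, which is impossible. Thus $\pi_{Uc}(a)=\pi_{Ub}(a)$. By exchanging elements we obtain $q_T=q$ and $\pi_T(a)=\pi(a)$ for all $T$ and all $a\notin T$. The map $\pi\colon B\to B'$ is injective, because any two points lie outside some $T$. Hence it is bijective.

\emph{Conclusion.} By \eqref{eq:pencil}, the divisor $D_S-q\sum_{a\in S}[\pi(a)]$ does not depend on $S$. It is effective, since $S$ can be chosen so that $\pi(S)$ avoids any given point. Its degree is $n(1-q)$. Therefore $q=1$ and $D_S=\sum_{a\in S}[\pi(a)]$.

Since $q=1$, the restriction of $\pi$ to each $B\ssm T$ is induced by a projective transformation. Two such sets have at least six points in common, so a single projective transformation induces $\pi$. It lifts to an isomorphism $X\cong X'$. Once the curves are identified in this way, every $f_S$ is an eigenvector of $\rho$. Then $\rho$ is a scalar on each $P_T$, and by exchanging elements all these scalars are equal.
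\end{proof}

\section{Separating the deformations of a hyperelliptic curve}\label{sec:lift}

Fix a basis of $H^0(K_X)$. The canonical map $\varphi_0\colon X\to\PP^n$ is a double cover of a rational normal curve $\Gamma$, with covering involution $\iota$. We regard the $f_S$ as linear forms on $k^g$.

Consider deformations of $X$ over complete local $R$-algebras, together with a map $\varphi$ to $\PP^n$ which is given by a basis of the differentials and reduces to $\varphi_0$. Deformations of curves are unobstructed and bases lift, so there is a universal such deformation over a power series ring $\cR$. Since $\varphi_0\iota=\varphi_0$, the involution $\iota$ acts on $\cR$ by changing the identification of the special fiber. It acts compatibly on the universal curve, and preserves $\varphi$. As $2$ is invertible, we may choose coordinates such that
\[
\cR=R[[u,t]],\qquad\iota(u_i)=u_i,\qquad\iota(t_j)=-t_j .
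\]
The invariant subring is $\cR^+=R[[u,t_it_j]]$.

Each $\theta_S$ extends uniquely to the universal curve, and has $h^0=1$ on every fiber by parity and semicontinuity. As $\cR$ is reduced, its section extends as well. The square of this section is a linear form $l_S$ with coefficients in $\cR$, which reduces to $f_S$. We normalize it by requiring one coefficient to be a fixed unit of $R$. Since $\iota^*\theta_S\cong\theta_S$, all its coefficients then lie in $\cR^+$.

\begin{proposition}\label{prp:lift}
The coefficients of the forms $l_S$, $|S|=n$, generate $\cR^+$ as a complete $R$-algebra.
\end{proposition}

The hyperplanes do not move to first order in the directions $t$, so the proof requires a second order computation. We prepare for it by working over $\cA=k[[u,t]]$ near the point $w_a$. The completed local ring of the universal curve there is $\cA[[y]]$, where we may take $\iota(y)=-y$. The map $\varphi$ is given by a vector
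\[
v=v_0+v_1y+v_2y^2+\cdots,\qquad v_i\in\cA^g,
\]
one of whose coordinates is the constant $1$. This vector is invariant, so $\iota(v_i)=(-1)^iv_i$. A bar will denote the value at $u=t=0$. The vectors $\bar v_0,\bar v_2$ span the tangent line to $\Gamma$ at $a$. Let $\sum_jt_j\nu_j$, with $\nu_j\in k^g$, be the linear part of $v_1$.

To a first order deformation $(X_\tau,\varphi_\tau)$ over $k[\epsilon]$ we attach its \emph{normal field}
\[
\nu(\tau)\in H^0(X,\varphi_0^*N_\Gamma),
\]
obtained by pulling back the local equations of $\Gamma$ and dividing by $\epsilon$. If $\nu(\tau)=0$, then $\varphi_\tau$ factors through $\Gamma\times\Spec k[\epsilon]$, and is a flat double cover of it. We have
\begin{equation}\label{eq:normal}
N_\Gamma\cong\cO_{\PP^1}(g+1)^{g-2},\qquad\varphi_{0*}\cO_X\cong\cO_{\PP^1}\oplus\cO_{\PP^1}(-g-1).
\end{equation}
The first formula holds in any characteristic. Indeed, the fiber of $N_\Gamma^*\otimes\cO_{\PP^1}(n)$ at a point is the space of forms of degree $n$ with a double zero there, so this bundle is $\cO_{\PP^1}(-2)^{n-1}$.

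\begin{lemma}\label{lem:ribbon}
For every $a\in B$, the vectors $\nu_j$ are linearly independent modulo $\bar v_0$ and $\bar v_2$.
\end{lemma}

\begin{proof}
Let $\tau$ be the tangent vector $u=0$, $t_j=\epsilon\tau_j$. Its normal field is anti-invariant under $\iota$. By \eqref{eq:normal}, it is therefore the product of a constant vector in $k^{g-2}$ and the section of $\varphi_0^*\cO_{\PP^1}(g+1)$ which has a simple zero at each ramification point.

The coefficient of $y$ in $\nu(\tau)$ at $w_a$ is the class of $\sum\tau_j\nu_j$ modulo $\bar v_0,\bar v_2$. If this class is zero, then the constant vector is zero, and $\nu(\tau)=0$. So $X_\tau$ is a double cover of $\Gamma\times\Spec k[\epsilon]$, and $\iota$ extends to an automorphism of $(X_\tau,\varphi_\tau)$ over $k[\epsilon]$. This means that $\tau$ is fixed by $\iota$, and so $\tau=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:lift}]
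Put $\cA^+=\cR^+\otimes k$. By Nakayama's lemma for complete local rings, it suffices to show that a $k$-derivation $\partial\colon\cA^+\to k$ which annihilates the coefficients of all the $l_S$ is zero. Put $\beta_{ij}=\partial(t_it_j)$.

\emph{The matrix $\beta$ is zero.} Fix $a\in B$, let $S\ni a$, and write
\[
l_S(v)=c_0+c_1y+c_2y^2+\cdots,\qquad c_i=l_S(v_i).
\]
This series is a unit times a square, and it vanishes to order $2$ on the special fiber. By the Weierstrass preparation theorem it equals $e\cdot(y-r)^2$, where $r$ is in the maximal ideal of $\cA$ and $e=\sum e_iy^i$ is a unit. By the uniqueness of this expression, $\iota(r)=-r$ and $\iota(e)=e$. In particular $r$ and $e_1$ lie in the ideal $(t)$. From
\[
c_0=e_0r^2,\qquad c_1=-2e_0r+e_1r^2,\qquad c_2=e_0-2e_1r+e_2r^2
\]
we obtain $4c_0c_2-c_1^2\in(t)^4$. The invariant elements of $(t)^4$ lie in the square of the maximal ideal of $\cA^+$, so $\partial(4c_0c_2-c_1^2)=0$. Since $\bar c_0=0$ and $\partial l_S=0$, this says that the quadratic form
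\begin{equation}\label{eq:quadric}
Q_a(f)=4f(\bar v_2)\,f(\partial v_0)-\sum_{i,j}\beta_{ij}\,f(\nu_i)f(\nu_j)
\end{equation}
vanishes at $f=f_S$ for every $S\ni a$. By Lemma~\ref{lem:grid}, applied to $B\ssm\{a\}$ and $m=n-1$, it vanishes on all multiples of $\lambda_a$. These form the hyperplane $f(\bar v_0)=0$.

By Lemma~\ref{lem:ribbon}, the numbers $f(\nu_j)$ can be prescribed arbitrarily subject to $f(\bar v_0)=f(\bar v_2)=0$. Hence the symmetric matrix $\beta$ is zero. Now \eqref{eq:quadric} shows that $f(\partial v_0)$ vanishes on the hyperplane $f(\bar v_0)=0$, so $\partial v_0$ is a multiple of $\bar v_0$. As one coordinate of $v_0$ is the constant $1$, we conclude that
\begin{equation}\label{eq:fixed}
\partial v_0=0\qquad\text{for every }a\in B .
\end{equation}

\emph{The derivation is zero.} Since $\beta=0$, the derivation $\partial$ is given by a tangent vector $\xi$ to the locus $t=0$. The involution $\iota$ acts on $(X_\xi,\varphi_\xi)$ over $k[\epsilon]$. So the normal field $\nu(\xi)$ is invariant, and comes from a section of $N_\Gamma$. Its value at $a\in B$ is the class of $\partial v_0$, which is zero by \eqref{eq:fixed}. By \eqref{eq:normal}, a section of $N_\Gamma$ with $2g+2$ zeros vanishes.

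Thus $X_\xi$ is a double cover of $\Gamma\times\Spec k[\epsilon]$. Its branch divisor is the image of the fixed scheme of $\iota$, which is given by $y=0$ near each $w_a$. By \eqref{eq:fixed} this image is $B\times\Spec k[\epsilon]$. A double cover of the line over $k[\epsilon]$ is determined by its branch divisor, so $\xi=0$.
\end{proof}

\begin{corollary}\label{cor:lift}
Let $(\cC,\varphi)$ and $(\cC',\varphi')$ be deformations of $(X,\varphi_0)$ over $R$, and suppose that for each $S$ they have the same hyperplane $l_S$. Then there is an isomorphism $j\colon\cC\to\cC'$ with $\varphi'j=\varphi$.
\end{corollary}

\begin{proof}
The two classifying maps $\alpha,\alpha'\colon\cR\to R$ agree on $\cR^+$ by Proposition~\ref{prp:lift}. They agree on the $u_i$ and on all the products $t_it_j$. Since $R$ is a domain, the vectors $\alpha(t)$ and $\alpha'(t)$ are equal up to a common sign. Hence $\alpha'=\alpha$ or $\alpha'=\alpha\iota$. Composing with $\iota$ changes only the identification of the special fiber, so in both cases the pairs are isomorphic.
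\end{proof}

\section{Concluding the proof of the main theorem}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C$ and $X$ be the generic and special fibers, and let $\gamma\colon|K_C|\to|K_{C'}|$ map $\Theta(C)$ onto $\Theta(C')$. Isomorphisms between curves of genus at least $2$ are unaffected by extensions of algebraically closed fields. We may therefore assume that $R$ is complete with algebraically closed residue field, and that $C'$ and $\gamma$ are defined over $K$. We identify $H^0(K_C)$ with $H^0(K_{C'})$ by a linear map inducing $\gamma$, so that $\Theta(C)=\Theta(C')$.

Let $\Lambda$ be the Hodge lattice of $C$. By Lemma~\ref{lem:smooth} the common theta hyperplanes have distinct reductions with respect to $\Lambda$. By Theorem~\ref{thm:good}, after a finite extension $C'$ has a smooth model $\cC'$. Let $X'$ be its special fiber and $\Lambda'$ its Hodge lattice.

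Lemma~\ref{lem:compare} gives a nonzero map $\rho\colon H^0(K_X)\to H^0(K_{X'})$. Each $f_S$ with $|S|=n$ is the reduction of a theta hyperplane $l_S$ of $C$, and $l_S$ is also a theta hyperplane of $C'$. If $\rho(f_S)\neq0$, then it is the reduction of $l_S$ with respect to $\Lambda'$. So by Lemma~\ref{lem:smooth}, applied to $C'$, the map $\rho$ satisfies the hypothesis of Proposition~\ref{prp:fiber}. In particular it is bijective. After rescaling we have $\Lambda=\Lambda'$, and the resulting identification of $|K_X|$ with $|K_{X'}|$ comes from an isomorphism $X\cong X'$.

A basis of $\Lambda$ now makes both $\cC$ and $\cC'$ into deformations of $(X,\varphi_0)$. As a theta hyperplane of $C'$, the form $l_S$ reduces to $f_S$. By Lemma~\ref{lem:smooth} it belongs to the theta characteristic of $C'$ that specializes to $\theta_S$. Thus the two deformations have the same hyperplane $l_S$ for each $S$. By Corollary~\ref{cor:lift} there is an isomorphism $C\cong C'$ commuting with the two maps to $\PP^n$, and this isomorphism induces $\gamma$.
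\end{proof}

\appendix

\section{Square roots of line bundles on curves}\label{sec:roots}

The two lemmas below are known. We include proofs since we need them in all characteristics other than $2$. On a smooth rational curve, $\cO(-1)$ plays the role of the ineffective square roots provided by the first lemma.

\begin{lemma}\label{lem:classical}
Let $Z$ be a smooth curve of genus $h\geq1$ over $k$.
\begin{enumerate}
\item Every line bundle of degree $2h-2$ on $Z$ has at least two ineffective square roots.
\item The set $\Theta(Z)$ spans $|K_Z|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W$ be a symmetric theta divisor on the Jacobian $J$. By the projection formula, the equations of the divisors $[2]^*(W+\alpha)$, $\alpha\in J[2]$, form a basis of the sections of $[2]^*\cO(W)\cong\cO(4W)$. This bundle is very ample \cite[\S17]{Mum70}. In the resulting embedding, translations by $J[2]$ and the map $-1$ act diagonally, because they preserve each of these divisors.

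If only one coordinate were nonzero at a point $z$, then all points of $z+J[2]$ would have the same image. So for every $z$ at least two points of $2z+J[2]$ lie outside $W$, which proves (1).

For (2), note that the differentials of the affine coordinates at the origin span the cotangent space $H^0(K_Z)$. A coordinate that does not vanish at the origin is an even function, so its differential there is zero. A coordinate that does vanish has nonzero differential exactly when the corresponding point $\alpha$ is smooth on $W$. By the Riemann--Kempf theorem \cite{Kem}, this happens when the corresponding theta characteristic has $h^0=1$, and the differential is then its theta hyperplane.
\end{proof}

The second lemma belongs to Cornalba's theory of limits of theta characteristics \cite{Cor,CCC}; compare \cite[Section 2]{CS2}. Let $\cC/R$ be a stable curve with smooth generic fiber $C$ and special fiber $Y$, and let $b$ be the first Betti number of the dual graph. Let $c$ be either empty or a circuit of the graph, and put $b(c)=0$ or $1$ accordingly. Let $Y^c$ be the normalization of $Y$ at the nodes outside $c$, so that $H^0(\omega_{Y^c})\subset H^0(\omega_Y)$.

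\begin{lemma}\label{lem:limit}
Let $M$ be a line bundle on $Y^c$ with $M^2\cong\omega_{Y^c}$ and $H^0(M)=k\cdot s\neq0$. Then $M$ gives rise to $2^{b-b(c)}$ elements of $\Theta(C)$, all of which reduce to $s^2$ with respect to the Hodge lattice. For fixed $c$, non-isomorphic bundles $M$ give disjoint subsets of $\Theta(C)$.
\end{lemma}

\begin{proof}
After extending $K$, each node outside $c$ has a local equation $xy=\varpi^2$ with $\varpi\in\fm$. Blowing up the ideals $(x,y,\varpi)$ gives a semistable model $\cY$. Its special fiber $\tilde Y$ is obtained from $Y^c$ by joining the two branches of each of these nodes with a smooth rational curve $E$. Let $\cL\subset\omega_{\cY/R}$ be the product of $\omega_{\cY/R}$ with the inverse images of these ideals. It restricts to $\omega_{Y^c}$ on $Y^c$, and to $\cO(2)$ on each $E$.

The kernel of $\Pic^0(\tilde Y)\to\Pic^0(Y^c)$ is a torus of dimension $b-b(c)$. Hence $\cL|_{\tilde Y}$ has $2^{b-b(c)}$ square roots that restrict to $M$. The group scheme $\Pic^0_{\cY/R}$ is smooth and separated \cite[\S9.4]{BLR}, and multiplication by $2$ on it is \'etale. So each square root on $\tilde Y$ lifts to a square root $\cM$ of $\cL$, and distinct square roots give distinct theta characteristics of $C$. Since $\cM|_E\cong\cO(1)$, restriction to $Y^c$ identifies the sections of $\cM|_{\tilde Y}$ with $H^0(M)$. Thus $h^0(\cM|_C)\leq1$.

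To see that equality holds we follow \cite{Mum71}. Let $D$ be a sum of disjoint sections of $\cY$ which avoid the nodes and the curves $E$, with sufficiently many on each of the other components. Then $H^0(\cM(D))$ and $H^0(\cM/\cM(-D))$ are maximal isotropic direct summands of $H^0(\cM(D)/\cM(-D))$, for the nondegenerate quadratic form $\sigma\mapsto\sum_D\Res\sigma^2$. On each fiber their intersection is the space of sections of $\cM$ on that fiber. The parity of the dimension of such an intersection is constant, so $h^0(\cM|_C)=1$.

Finally, a generator of $H^0(\cY,\cM)$ restricts to a nonzero multiple of $s$. Its square lies in $H^0(\omega_{\cY/R})=H^0(\omega_{\cC/R})$ and reduces to a nonzero multiple of $s^2$.
\end{proof}

\end{document}
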